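\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\des{des}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\plat{plat}
\newcommand{\QQ}{\overline{\mathcal{Q}}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oP}{\overline{P}}

\title{Descents on quasi-Stirling permutations via the largest letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quasi-Stirling permutations are the arrangements of $\{1,1,2,2,\dots,n,n\}$ with no subsequence of the form $abab$. Elizalde~\cite{Eli} proved that their generating function by descents satisfies $\oQ(t,z)=A(t,z\oQ(t,z))$, where $A$ is the generating function of the Eulerian polynomials, and he deduced a formula for its coefficients.

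We give a short proof of both statements. Cutting a permutation at its largest letter shows that a rescaling $B$ of $\oQ$ satisfies $\partial_zB=tB\,\partial_tB$, and each statement follows from this equation by the product and chain rules. The proof uses no trees, cyclic descents or rotation of labels, and it calls on neither the Compositional Formula nor the Lagrange inversion formula.

The same argument gives the known extensions to $k$ copies of each letter and to arbitrary multisets, with ascents and plateaus recorded as well.
\end{abstract}

\section{Introduction}

\subsection{Stirling and quasi-Stirling permutations}

Gessel and Stanley~\cite{GS} defined Stirling permutations in 1978 as the arrangements of $\{1,1,\dots,n,n\}$ in which only larger letters stand between the two copies of any letter. Archer, Gregory, Pennington and Slayden~\cite{AGPS} weakened this requirement as follows. A {\em word} is a finite sequence of positive integers, called letters. Two distinct letters $a,b$ {\em alternate} in a word if it has $abab$ or $baba$ as a subsequence, and the word is {\em quasi-Stirling} if no two letters alternate. We write $\QQ_n$ for the set of quasi-Stirling permutations of $\{1,1,\dots,n,n\}$, and $\Sym_n$ for the set of permutations of $[n]=\{1,\dots,n\}$.

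A word $\pi=\pi_1\dots\pi_\ell$ has $\ell+1$ {\em gaps}, numbered $0,\dots,\ell$. With $\pi_0=\pi_{\ell+1}=0$, gap $i$ is an {\em ascent}, a {\em descent} or a {\em plateau} according as $\pi_i$ is less than, greater than or equal to $\pi_{i+1}$. The numbers of gaps of each type are $\asc(\pi)$, $\des(\pi)$ and $\plat(\pi)$. For nonempty words these are the statistics of~\cite{Eli}. The empty word has one gap, which is a plateau.

The Eulerian and the quasi-Stirling polynomials are
$$A_n(t)=\sum_{\pi\in\Sym_n}t^{\des(\pi)},\qquad \oQ_n(t)=\sum_{\pi\in\QQ_n}t^{\des(\pi)}.$$
Their exponential generating functions are
$$A(t,z)=\sum_{n\ge0}A_n(t)\frac{z^n}{n!}=\frac{1-t}{1-te^{(1-t)z}},\qquad \oQ(t,z)=\sum_{n\ge0}\oQ_n(t)\frac{z^n}{n!}.$$
Euler's closed form for $A(t,z)$, for which see \cite[Prop.\ 1.4.5]{EC1}, is the only result that we use without proof.

\subsection{Earlier proofs}

The main theorem of Elizalde's paper, \cite[Thm.\ 2.3]{Eli}, determines $\oQ$ in terms of $A$. His proof encodes permutations as labeled plane trees and converts descents into cyclic descents around vertices. It then rotates the labels modulo $n$ to count the trees whose root has one child, assembles these with the Compositional Formula, and applies Lagrange inversion.

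Later proofs of the coefficient formula, or of an equivalent identity, are bijective and cover all multisets. Yan and Zhu~\cite{YZ} pass through three families of trees and a Pr\"ufer-type code. Yan, Yang, Huang and Zhu~\cite{YYHZ} use a case-by-case operation on trees to move multiplicity from one letter to another, until only the letter $1$ is repeated. Fu and Li~\cite{FL} go from vertex- and edge-labeled trees to graphs of functions, and from there to ordered set partitions. Recently, Fang~\cite{Fang} adapted the approach of~\cite{YYHZ} so that it acts on words and preserves decreasing runs.

Our proof has one combinatorial step, which is to cut a word at its largest letter. Every comparison with that letter is known in advance, so no labels have to be rotated or exchanged. The theorems below are not new. The contribution is the differential equation of Lemma~\ref{lem:pde}, which we have not seen stated for these permutations, and the proofs that it yields.

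The ingredients have the following precedents. Lemma~\ref{lem:cut} appears in \cite[Sec.\ 2]{Fang}, where it serves to check that a map is well defined. Cutting at an extreme letter is used for $k$-Stirling permutations in the second proof of \cite[Thm.\ 4.7]{Eli}, and for words with a single repeated letter in \cite[Sec.\ 4]{YYHZ}. Recording the insertion of a largest letter by a derivation is the method of Dumont~\cite{Dum80,Dum96}; see also the grammatical labelings of Chen and Fu~\cite{CF}. Our equation is a form of the inviscid Burgers equation, whose link with inversion of series is well known (see for example~\cite{Zhao}). We solve it by characteristics, and we extract coefficients by the device in Laplace's classical proof of Lagrange's theorem. Both calculations are given in full.

\subsection{Structure of the paper}

Section~\ref{sec:cut} describes the cut, and Section~\ref{sec:gf} proves the main theorem. The rest of the paper is not needed for that proof. Section~\ref{sec:bars} recasts the coefficient extraction as a direct count. Section~\ref{sec:k} adds ascents and plateaus and allows other multiplicities, and Section~\ref{sec:further} poses a question.

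\subsection{Cutting a word at a letter}\label{sec:cut}

If the letter $a$ occurs exactly $k\ge1$ times in $\pi$, we can write
\begin{equation}\label{eq:cut}
\pi=\alpha\,a\,\beta_1\,a\cdots\beta_{k-1}\,a\,\gamma
\end{equation}
in a unique way. Call the $k$ possibly empty words $\alpha\gamma,\beta_1,\dots,\beta_{k-1}$ the {\em pieces} of $\pi$. For instance, cutting $2215344351$ at $a=5$ gives the pieces $2211$ and $3443$.

\begin{lemma}\label{lem:cut}
The word $\pi$ is quasi-Stirling if and only if its pieces are quasi-Stirling and no two of them share a letter.
\end{lemma}

\begin{proof}
A letter alternates with $a$ exactly when it occurs both inside and outside some $\beta_i$, that is, in two pieces. Suppose that no letter does. Then letters from different pieces cannot alternate, since one of the two pieces is a $\beta_i$ and so occupies consecutive positions. Letters from the same piece alternate in $\pi$ exactly when they alternate in that piece.
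\end{proof}

\section{Descents on quasi-Stirling permutations}\label{sec:des}

\subsection{The generating function}\label{sec:gf}

\begin{theorem}[{\cite[Thm.\ 2.3]{Eli}}]\label{thm:main}
We have
\begin{equation}\label{eq:implicit}
\oQ(t,z)=A(t,z\oQ(t,z))=\frac{1-t}{1-te^{(1-t)z\oQ(t,z)}},
\end{equation}
and, for all $n\ge0$,
\begin{equation}\label{eq:coeff}
\oQ_n(t)=\frac{n!}{n+1}\,[z^n]A(t,z)^{n+1}.
\end{equation}
\end{theorem}

Give weight $\frac{t}{1-t}$ to each descent of a word $\pi$ and weight $\frac1{1-t}$ to each of its other gaps, and let $w(\pi)$ be the product of these weights. Working in $\mathbb{Q}[[t,z]]$, put
$$B_n=\sum_{\pi\in\QQ_n}w(\pi)=\frac{\oQ_n(t)}{(1-t)^{2n+1}},\qquad B(t,z)=\sum_{n\ge0}B_n\frac{z^n}{n!},\qquad D=t\,\partial_t.$$
The weights are chosen so that $D$ sends each of them to their product:
\begin{equation}\label{eq:rule}
D\,\frac1{1-t}=D\,\frac t{1-t}=\frac1{1-t}\cdot\frac t{1-t}.
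\end{equation}

\begin{lemma}\label{lem:pde}
We have $\partial_zB=B\cdot DB$.
\end{lemma}

\begin{proof}
Let $a=n+1$. By Lemma~\ref{lem:cut}, each element of $\QQ_{n+1}$ arises exactly once by inserting $a\beta a$ into a gap of $\sigma$, where $\beta$ and $\sigma$ are quasi-Stirling words on complementary subsets of $[n]$, with each letter used twice.

The insertion replaces the chosen gap of $\sigma$ by an ascent into the first $a$, a descent out of the second $a$, and the gaps between the two copies of $a$. These inner gaps contribute $w(\beta)$. Indeed, if $\beta$ is empty there is a single plateau, and otherwise bordering $\beta$ by $a$ instead of $0$ only exchanges the types of its first and last gaps. By~\eqref{eq:rule}, replacing a gap by an ascent and a descent amounts to applying $D$ to its weight. So, by the product rule, the sum over all gaps of $\sigma$ is
$$\sum_{\alpha\gamma=\sigma}w(\alpha\,a\,\beta\,a\,\gamma)=w(\beta)\cdot Dw(\sigma).$$
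Summing over $\beta$ and $\sigma$ gives $B_{n+1}=\sum_{j=0}^n\binom nj B_j\cdot DB_{n-j}$, which is the claim.
\end{proof}

For example, $B_0=\frac1{1-t}$ gives $B_1=\frac{t}{(1-t)^3}$, $B_2=\frac{t+3t^2}{(1-t)^5}$ and $B_3=\frac{t+13t^2+16t^3}{(1-t)^7}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The derivation $L=\partial_z-B\cdot D$ satisfies $Lz=1$, $Lt=-tB$ and, by Lemma~\ref{lem:pde}, $LB=0$. Hence $L(te^{zB})=-tBe^{zB}+tBe^{zB}=0$, and so $L$ annihilates
$$H=B-\frac1{1-te^{zB}}.$$
Now $z$ divides $H$, and the equation $\partial_zH=B\cdot DH$ shows that if $z^j$ divides $H$ then so does $z^{j+1}$. Thus $H=0$. Since $\oQ(t,z)=(1-t)B(t,(1-t)^2z)$, this is Equation~\eqref{eq:implicit}.

Lemma~\ref{lem:pde} also gives, for every $r\ge1$,
\begin{equation}\label{eq:step}
\partial_z\,\frac{B^r}{r}=B^r\cdot DB=D\,\frac{B^{r+1}}{r+1}.
\end{equation}
As $\partial_z$ and $D$ commute, it follows that $\partial_z^nB=D^n(B^{n+1})/(n+1)$. Setting $z=0$,
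\begin{equation}\label{eq:Bn}
B_n=\frac1{n+1}\,D^n\frac1{(1-t)^{n+1}}=\frac{n!}{n+1}\,[z^n]\frac1{(1-te^z)^{n+1}},
\end{equation}
where the second equality holds because $D^nt^m=m^nt^m=n!\,[z^n](te^z)^m$. Multiply by $(1-t)^{2n+1}$, and absorb the factor $(1-t)^n$ by replacing $z$ with $(1-t)z$. The result is Equation~\eqref{eq:coeff}.
\end{proof}

\subsection{Barred permutations}\label{sec:bars}

Expanding $(1-t)^{-n-1}$ in~\eqref{eq:Bn} gives Elizalde's analogue of the Gessel--Stanley identity.

\begin{corollary}[{\cite[Thm.\ 2.5]{Eli}}]\label{cor:bars}
For $n\ge1$,
$$\frac{\oQ_n(t)}{(1-t)^{2n+1}}=\sum_{m\ge0}\frac{m^n}{n+1}\binom{m+n}{m}t^m.$$
\end{corollary}

Elizalde \cite[Problem 5.1]{Eli} asked for a proof of this identity by barred permutations, in the manner of~\cite{GS}, and the first combinatorial proof was found by Yan and Zhu~\cite{YZ}. Reading~\eqref{eq:step} as a count gives a shorter one. The symmetry among the words of a tuple is used here as in \cite[Sec.\ 4]{YYHZ}.

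\begin{proof}[Second proof]
A {\em barred word} is a word with any number of bars in each gap and at least one in each descent. Thus $w(\pi)$ counts the ways to bar $\pi$, with $t$ marking bars. Fix $m$. Let $b(n,r)$ be the number of $r$-tuples of barred quasi-Stirling words, no two sharing a letter, that together contain the letters $1,1,\dots,n,n$ and $m$ bars. We claim that, for $n,r\ge1$,
$$\frac{b(n,r)}{r}=m\,\frac{b(n-1,r+1)}{r+1}.$$
By symmetry, the left side counts the $r$-tuples whose first word contains $n$, and the right side counts the $(r+1)$-tuples on $[n-1]$ with one marked bar in the first word.

Given a tuple of the second kind, remove its last word $\beta$ and exchange the contents of the first and last gaps of $\beta$ (doing nothing if $\beta$ has no letters). Then insert $n\beta n$ immediately before the marked bar, and erase the mark. Every descent still holds a bar, so by Lemma~\ref{lem:cut} we get a tuple of the first kind. The step is reversible, because the second $n$ in such a tuple is always followed immediately by a bar. This proves the claim. Applying it $n$ times gives $b(n,1)=\frac{m^n}{n+1}\,b(0,n+1)=\frac{m^n}{n+1}\binom{m+n}{m}$.
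\end{proof}

\section{Generalization to other multiplicities}\label{sec:k}

We now give weights $q$, $t$ and $u$ to ascents, descents and plateaus, and we put
$$v(\pi)=q^{\asc(\pi)}t^{\des(\pi)}u^{\plat(\pi)},\qquad \Delta=qt\,(\partial_q+\partial_t+\partial_u).$$
The empty word has weight $u$. Since $\Delta q=\Delta t=\Delta u=qt$, applying $\Delta$ to the weight of a gap again replaces that gap by an ascent and a descent. If $a$ is the largest letter in~\eqref{eq:cut}, the gaps between the two copies of $a$ bordering $\beta_i$ contribute $v(\beta_i)$, for the reason given in the proof of Lemma~\ref{lem:pde}. Hence the product rule gives
\begin{equation}\label{eq:insert}
\sum_{\alpha\gamma=\sigma}v(\alpha\,a\,\beta_1\,a\cdots\beta_{k-1}\,a\,\gamma)=v(\beta_1)\cdots v(\beta_{k-1})\cdot\Delta v(\sigma).
\end{equation}

\subsection{Ascents, descents and plateaus on $k$-quasi-Stirling permutations}

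Fix $k\ge1$, and let $\QQ^k_n$ be the set of quasi-Stirling words consisting of $k$ copies of each letter in $[n]$. In $\mathbb{Q}[q,t,u][[z]]$, define
$$\oP^{(k)}_n=\sum_{\pi\in\QQ^k_n}v(\pi)\quad(n\ge1),\qquad \oP^{(k)}(z)=1+\sum_{n\ge1}\oP^{(k)}_n\frac{z^n}{n!}.$$
Write $\hat A(z)=\oP^{(1)}(z)$. Since $\QQ^1_n=\Sym_n$, and $\asc(\pi)+\des(\pi)=n+1$ on this set for $n\ge1$, we have
$$\hat A(z)=1-q+qA(t/q,qz)=1-q+\frac{q(q-t)}{q-te^{(q-t)z}}.$$

\begin{theorem}[{\cite[Thm.\ 4.4]{Eli}}]\label{thm:k}
We have $\oP^{(k)}(z)=\hat A\big(z(\oP^{(k)}(z)-1+u)^{k-1}\big)$ and, for $n\ge1$,
$$\oP^{(k)}_n=\frac{n!}{(k-1)n+1}\,[z^n]\big(\hat A(z)-1+u\big)^{(k-1)n+1}.$$
\end{theorem}

\begin{proof}
Let $F=\oP^{(k)}-1+u$ and $E=\hat A-1+u$, so that the empty word receives its weight $u$. Summing~\eqref{eq:insert} over the choices of pieces allowed by Lemma~\ref{lem:cut}, we get
$$\partial_zF=F^{k-1}\cdot\Delta F,\qquad\text{and, as the case $k=1$,}\qquad \partial_zE=\Delta E.$$

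Put $L=\partial_z-F^{k-1}\cdot\Delta$ and $y=zF^{k-1}$. Then $LF=0$ and $Ly=F^{k-1}$, so by the chain rule
$$L\big(E(y)\big)=(\partial_zE)(y)\cdot Ly-F^{k-1}\cdot(\Delta E)(y)=0.$$
Thus $H=F-E(y)$ satisfies $\partial_zH=F^{k-1}\cdot\Delta H$. It is divisible by $z$, hence as before by every power of $z$. So $F=E(y)$, which is the first assertion.

For $r\ge1$ we have $\partial_z(E^r)=\Delta(E^r)$, and therefore
\begin{equation}\label{eq:Er}
n!\,[z^n]E^r=\Delta^n(u^r).
\end{equation}
Also,
$$\partial_z\,\frac{F^r}{r}=F^{r+k-2}\cdot\Delta F=\Delta\,\frac{F^{r+k-1}}{r+k-1}.$$
Applying this $n$ times from $r=1$ and setting $z=0$ gives $\oP^{(k)}_n=\Delta^n(u^N)/N$, where $N=(k-1)n+1$. By~\eqref{eq:Er}, this is the second assertion.
\end{proof}

\subsection{Arbitrary multisets}

The last computation does not require the multiplicities to be equal. This gives the formula of Yan, Yang, Huang and Zhu, which is also the one proved in~\cite{FL}.

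\begin{theorem}[\cite{YYHZ}]\label{thm:multi}
Let $k_1,\dots,k_n\ge1$ and $N=1+\sum_{i=1}^n(k_i-1)$. The sum of $v(\pi)$ over the quasi-Stirling words consisting of $k_i$ copies of each $i\in[n]$ equals
$$\frac{n!}{N}\,[z^n]\big(\hat A(z)-1+u\big)^{N}.$$
\end{theorem}

\begin{proof}
Take commuting variables $z_1,\dots,z_n$ with $z_i^2=0$, treated as constants by $\Delta$. For $S\subseteq[n]$, let $P_S$ be the total weight of the quasi-Stirling words consisting of $k_s$ copies of each $s\in S$. Put $F_i=\sum_{S\subseteq[i]}P_S\prod_{s\in S}z_s$, so that $F_0=u$. In a product of such sums, only words with no common letter survive. Thus Lemma~\ref{lem:cut} and Equation~\eqref{eq:insert} give $F_i=F_{i-1}+z_iF_{i-1}^{k_i-1}\cdot\Delta F_{i-1}$, and for $r\ge1$,
$$[z_i]\,\frac{F_i^r}{r}=F_{i-1}^{r+k_i-2}\cdot\Delta F_{i-1}=\Delta\,\frac{F_{i-1}^{r+k_i-1}}{r+k_i-1}.$$
Using this for $i=n,n-1,\dots,1$, starting from $r=1$, we find $P_{[n]}=[z_1\cdots z_n]F_n=\Delta^n(u^N)/N$. Now apply~\eqref{eq:Er}.
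\end{proof}

\section{Further directions}\label{sec:further}

By Theorem~\ref{thm:multi}, the joint distribution of ascents, descents and plateaus depends only on $n$ and $k_1+\dots+k_n$. Fang~\cite{Fang} proves bijectively that the same is true of the numbers of maximal decreasing runs of each length. Our argument does not apply to these statistics as it stands. A copy of the largest letter lengthens the first run of the piece that follows it, so the analogue of~\eqref{eq:insert} fails.

\begin{problem}
Refine Equation~\eqref{eq:insert} so that cutting at the largest letter also proves Fang's theorem.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGPS} K.~Archer, A.~Gregory, B.~Pennington and S.~Slayden, Pattern restricted quasi-Stirling permutations, {\em Australas. J. Combin.} 74 (2019), 389--407.

\bibitem{CF} W.~Y.~C. Chen and A.~M. Fu, Context-free grammars for permutations and increasing trees, {\em Adv. in Appl. Math.} 82 (2017), 58--82.

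\bibitem{Dum80} D.~Dumont, Une g\'en\'eralisation trivari\'ee sym\'etrique des nombres eul\'eriens, {\em J. Combin. Theory Ser. A} 28 (1980), 307--320.

\bibitem{Dum96} D.~Dumont, Grammaires de William Chen et d\'erivations dans les arbres et arborescences, {\em S\'em. Lothar. Combin.} 37 (1996), Art.\ B37a.

\bibitem{Eli} S.~Elizalde, Descents on quasi-Stirling permutations, {\em J. Combin. Theory Ser. A} 180 (2021), 105429. Statement numbers refer to arXiv:2002.00985 (February 2020).

\bibitem{Fang} H.~Fang, Decreasing runs in quasi-Stirling permutations of multisets, arXiv:2608.09599 (2026).

\bibitem{FL} S.~Fu and Y.~Li, Rooted quasi-Stirling permutations of general multisets, {\em Enumer. Comb. Appl.} 2:2 (2022), Art.\ S2R16.

\bibitem{GS} I.~Gessel and R.~P. Stanley, Stirling polynomials, {\em J. Combin. Theory Ser. A} 24 (1978), 24--33.

\bibitem{EC1} R.~P. Stanley, {\em Enumerative Combinatorics, Vol.~1}, 2nd ed., Cambridge University Press, 2012.

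\bibitem{YYHZ} S.~H.~F. Yan, L.~Yang, Y.~Huang and X.~Zhu, Quasi-Stirling permutations on multisets, arXiv:2106.04348 (2021).

\bibitem{YZ} S.~H.~F. Yan and X.~Zhu, Quasi-Stirling polynomials on multisets, arXiv:2106.04347 (2021).

\bibitem{Zhao} W.~Zhao, Inversion problem, Legendre transform and inviscid Burgers' equations, arXiv:math/0403020 (2004).

\end{thebibliography}

\end{document}
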